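\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Non-Thermal Sedimentation Profiles with Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\pacs{05.10.Gg}{Stochastic analysis methods}
\pacs{05.40.-a}{Fluctuation phenomena, random processes, noise, and Brownian motion}

\abstract{
A particle above a reflecting wall is driven by a stationary random velocity
$f(t)$ with negative mean. The non-thermal Einstein relation fixes the decay
rate $\alpha$ of its steady-state distribution, but in general it describes
only the logarithm of that distribution. We determine the tail up to a factor
which tends to one, without assuming that $f$ is Markovian or Gaussian. Our
main assumption is that the correlation function stays integrable when
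trajectories are weighted exponentially. The profile is given by a saddle
point of the finite-time cumulant generating function, multiplied by a
constant which we identify. It is a pure exponential if and only if
$\av{\exp(-\alpha\int_0^t f)}$ has a finite, non-zero limit. This can fail
even when the velocity is bounded and the diffusion coefficient is finite. For
telegraph noise with a memory kernel $J(t)$, the profile is exponential exactly
when $tJ(t)$ is integrable.
}

\maketitle

\section{Introduction}

This Letter is concerned with the shape of a sediment which is held up by
non-thermal noise. A particle above a reflecting wall at $x=0$ obeys
\begin{equation}
\label{eq:motion}
\frac{\dd x}{\dd t}=f(t)\ ,
\end{equation}
where $f$ is a stationary random function with mean $v=\av{f}<0$. Let $N(x)$
be the probability of finding it above height $x$ in the steady state, and
define
\begin{equation}
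S_t=\int_0^t\dd s\,f(s)\ ,\quad \Lambda(t,k)=\ln\av{\ee^{kS_t}}\ .
\end{equation}
Guichardaz, Pumir and Wilkinson \cite{GPW} argued from translational
invariance that, far from the wall,
\begin{equation}
\label{eq:exp}
N(x)\sim \mathrm{const}\times\exp(\alpha x)\ ,
\end{equation}
and obtained $\alpha$ from the generalised Einstein relation
\begin{equation}
\label{eq:root}
\lambda(-\alpha)=0\ ,\quad
\lambda(k)=\lim_{t\to\infty}\Lambda(t,k)/t\ .
\end{equation}
For Gaussian $f$ this gives the classical value $\alpha_{\rm E}=v/D$
\cite{Einstein,Sutherland}, where $D$ is the diffusion coefficient.

The same problem arises for the content of a queue and for the ruin of an
insurer. There, Eq.~(\ref{eq:root}) is known to give the limit of
$x^{-1}\ln N(x)$ under very general conditions \cite{GW,DO,DLS}. The root has
also been studied as an effective affinity of Markovian currents \cite{RN}.
Such results leave a factor $\exp[o(x)]$ undetermined. Asymptotic formulae for
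$N(x)$ itself have relied on special structure. They are available for
independent or Markov-modulated increments \cite{AA} and for Markovian Hawkes
processes \cite{PPT}, and there are related results for linear recursions
driven by Markov chains or by chains with rapidly fading memory
\cite{Roit,Ghosh}. They are also available for Gaussian velocities
\cite{Debicki,Dieker}, where slowly decaying correlations are known to modify
Eq.~(\ref{eq:exp}).

Here we obtain the missing factor for a general, non-Gaussian velocity whose
memory may decay at any integrable rate. The result is an Einstein relation
which holds at finite height, together with a formula for the amplitude. It
yields a necessary and sufficient condition for Eq.~(\ref{eq:exp}), and the
corrections which appear when that condition fails. We begin with a telegraph
noise model which has neither Markovian nor Gaussian structure. We then state
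and derive the general result, and finally apply it to this model and to
others. Throughout, $a\sim b$ means that $a/b\to1$, and $B$ denotes a positive
constant which may change from line to line.

\section{Telegraph noise model with memory}

Let $f(t)=v+w\eta(t)$, where $w>|v|$ and $\eta=\pm1$ changes sign at rate $R$.
For this Markov process the master equation gives
\begin{equation}
N(x)=\frac{w}{w+|v|}\,\ee^{\alpha x}\ ,\quad \alpha=\frac{2Rv}{w^2-v^2}\ .
\end{equation}
We give the process a memory by weighting its trajectories on $[-\ell,\ell]$
with the factor
\begin{equation}
\label{eq:ising}
\exp\Big[\frac12\iint\dd s\,\dd s'\,J(s-s')\eta(s)\eta(s')\Big]\ .
\end{equation}
The kernel $J\ge0$ is even, continuous and non-increasing in $|t|$, and we
assume that $J_0=\int_{-\infty}^\infty J\,\dd t<R$.

This is the path measure of the spin-boson model, and it is the continuum limit
of an Ising ferromagnet \cite{Spohn,HHS}. Four classical inequalities therefore
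apply. In non-negative fields, averages of products of spins increase with the
couplings (Griffiths \cite{Griffiths}). The covariance of two spins is
non-negative (FKG \cite{FKG}), and it decreases when a non-negative field is
raised (GHS \cite{GHS}). In zero field, the average of four spins is at most
the sum of the three products of pair averages (Lebowitz \cite{Lebowitz}). By
the first of these, all correlation functions converge as $\ell\to\infty$, and
they define a stationary process. Our estimates for this model are uniform in
$\ell$ and pass to the limit.

The correlation function $G$ of $\eta$ obeys the usual mean-field bound. To
obtain it, replace $J$ by $qJ$ with $0\le q\le1$. The Lebowitz inequality gives
$\partial_qG\le GJG$, where the products are those of integral kernels. The
right-hand side increases with $G$, so $G$ is bounded by the solution of the
corresponding equation. Starting from $G_0(t)=\ee^{-2R|t|}$, we find
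\begin{equation}
\label{eq:Gbar}
G\le\bar G=\sum_{n=0}^\infty G_0*(J*G_0)^{*n}\ .
\end{equation}
The function $\bar G$ is bounded and has integral $1/(R-J_0)$, so that $D$ is
finite. It is non-increasing in $|t|$, because convolution of even functions
preserves this property.

The velocity is thus bounded, the motion is diffusive, and we shall see that
Eq.~(\ref{eq:root}) has a simple negative root $\alpha$. Nevertheless
Eq.~(\ref{eq:exp}) can fail. Let
\begin{equation}
M(x)=\int_0^\infty\dd s\,\min(s,x)J(s)\ .
\end{equation}
We shall show that there are positive constants $a_1,a_2,a_3$ such that, for
large $x$,
\begin{equation}
\label{eq:telresult}
a_1M(x)-a_3\le \alpha x-\ln N(x)\le a_2M(x)+a_3\ ,
\end{equation}
and that \emph{Eq.~(\ref{eq:exp}) holds if and only if
$\int_0^\infty tJ(t)\,\dd t<\infty$}. When $J$ decays as $t^{-a}$, the
exponential is multiplied by a stretched exponential of order $x^{2-a}$ for
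$1<a<2$, and by a factor lying between two negative powers of $x$ for $a=2$.

\section{A general form for the profile}

From now on $f$ is any stationary process which is continuous in probability
and has $\av{\ee^{a|f(0)|}}<\infty$ for every $a$. These properties justify
the differentiation of averages below. Write
\begin{equation}
m_{a,b}=\inf_{a\le s\le b}S_s\ .
\end{equation}
A particle released from the wall at time zero is at height $S_t-m_{0,t}$ at
time $t$. Let $N(x,t)$ be the probability that this exceeds $x$. By
stationarity, $N(x,t)$ increases with $t$, and its limit is the steady-state
profile $N(x)$ \cite{Loynes}.

Fix a bounded open interval $K$ of positive numbers. We call $h$
\emph{admissible} if it is a step function with values in $K$ on some bounded
time interval, and is zero elsewhere. With $f[h]=\int\dd s\,h(s)f(s)$, define
the weighted average
\begin{equation}
\av{F}_h=\av{F\ee^{f[h]}}/\av{\ee^{f[h]}}\ ,
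\end{equation}
and let $C_h(s,s')$ be the covariance of $f(s)$ and $f(s')$ in this ensemble.
When $h=k$ on $[0,t]$ we use the subscript $k,t$. We make two assumptions,
which are to hold uniformly over all $t$ and all admissible $h$ on $[0,t]$.

\smallskip
\noindent(H1) There is a bounded, non-increasing, integrable function $c$ on
$[0,\infty)$ such that
\begin{equation}
|C_h(s,s')|\le c(|s-s'|)\ ,\quad 0\le s,s'\le t\ .
\end{equation}

\noindent(H2) For each $\xi_0$ there are $B,b>0$ such that
\begin{equation}
|\av{F\ee^{\ii\xi S_t}}_h|\le B\ee^{-b\xi^2t}\ ,\quad |\xi|\le\xi_0\ ,
\end{equation}
for $F=1$ and, if $f$ is unbounded, also for $F=f(s)^2$, uniformly in $s$.

\smallskip
The first assumption says, in a uniform way, that rising trajectories have a
finite diffusion coefficient. The second is a non-lattice condition, of the
type used for sharp large deviation estimates \cite{CS}. Some such condition is
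needed already for a random walk on the integers, whose profile is a staircase.
We put $\bar c(t)=\int_t^\infty c\,\dd s$ and $c_1=2\bar c(0)$, and note that
$tc(t)\to0$.

The relevant measure of memory is the covariance between the two \emph{ends}
of a weighted trajectory,
\begin{equation}
\Gamma_k(t)=C_{k,t}(0,t)\ .
\end{equation}
To see this, note that $\partial_t\Lambda=k\av{f(t)}_{k,t}$. Shifting the time
interval to $[-t,0]$ and differentiating again gives
$\partial_t^2\Lambda=k^2\Gamma_k(t)$. Hence
\begin{equation}
\label{eq:dt}
\partial_t\Lambda(t,k)=kv+k^2\int_0^t\dd s\,\Gamma_k(s)\ .
\end{equation}
By (H1) this converges as $t\to\infty$, uniformly on $K$. Thus $\lambda(k)$
exists and equals the limit, and
\begin{equation}
\label{eq:Lambda}
\Lambda(t,k)=t\lambda(k)-k^2\int_0^\infty\dd s\,\min(s,t)\Gamma_k(s)\ .
\end{equation}
We shall see that $\lambda$ is continuously differentiable on $K$. We suppose
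that it has a zero $\theta=-\alpha$ in $K$, with $u=\lambda'(\theta)>0$.
Equation~(\ref{eq:root}) then reads $\alpha=v/\int_0^\infty\Gamma_\theta\,\dd s$.

At finite height we replace this relation by the conditions for a stationary
point $(T,\kappa)$ of $kx-\Lambda(t,k)$, namely
\begin{equation}
\label{eq:saddle}
-\kappa=\frac{v}{\int_0^T\dd s\,\Gamma_\kappa(s)}\ ,\qquad
\av{S_T}_{\kappa,T}=x\ .
\end{equation}
The first is an Einstein relation which includes only the memory accumulated
during the climb. The second fixes the duration $T$ of the climb. Our main
result is the following.

\smallskip
\emph{Under these assumptions, Eqs.~(\ref{eq:saddle}) have a solution with
$\kappa$ near $\theta$ for all large $x$. For any choice of such solutions,
$\kappa\to\theta$, $T\sim x/u$ and}
\begin{equation}
\label{eq:main}
N(x)\sim A\,\ee^{-I(x)}\ ,\quad I(x)=\kappa x-\Lambda(T,\kappa)\ .
\end{equation}
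\emph{The amplitude is finite and positive. For every $\delta>0$ it equals}
\begin{equation}
\label{eq:A}
A=\frac{1}{\theta u\delta}
\Big\langle\big(\ee^{-\theta m_{0,\delta}}
-\ee^{-\theta m_{\delta,\infty}}\big)_+\Big\rangle_*\ ,
\end{equation}
\emph{where $(\cdot)_+$ is the positive part and $\av{\cdot}_*$ is the limit of
the ensembles $\av{\cdot}_{\theta,t}$ as $t\to\infty$. Moreover
$V=\lambda''(\theta)$ exists and is positive, and as $x\to\infty$, uniformly in
$t$,}
\begin{equation}
\label{eq:front}
\frac{N(x,t)}{N(x)}=\Phi\Big(\frac{u(t-T)}{\sqrt{VT}}\Big)+o(1)\ ,
\end{equation}
\emph{where $\Phi$ is the standard normal distribution function.}

\smallskip
A saddle value of the form $I(x)$ is familiar as a logarithmic rate for queues
fed by many sources \cite{BD,CW}. Here it is accurate to within a constant for
a single source. The amplitude is a non-Gaussian counterpart of the generalised
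Pickands constants \cite{Debicki}, and Eq.~(\ref{eq:front}) extends Segerdahl's
approximation for the compound Poisson process \cite{Seg,AA}.

\section{Derivation of the profile}

We first show that a weighted ensemble responds only weakly to distant changes
in the weight. We then decompose $N(x)$ according to the time at which the
particle left the wall, and evaluate each term with a local limit theorem.

\subsection{Response to the weight}
An infinitesimal change $\dd h$ alters $\av{f(s)}_h$ by
$\int\dd s'\,C_h(s,s')\,\dd h(s')$. Extending the interval by $\dd s'$ at an
end $s'$ alters it by $h(s')C_h(s,s')\,\dd s'$. We can deform one admissible
function $h$ into another, $h'$, by shrinking its interval to the common part,
interpolating linearly, and then extending. For $s$ in both intervals, (H1)
therefore gives
\begin{equation}
\label{eq:resp}
|\av{f(s)}_h-\av{f(s)}_{h'}|\le\int\dd s'\,c(|s-s'|)\,|h-h'|(s')\ .
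\end{equation}
Let $g$ be supported in both intervals, with $h+g$ and $h'+g$ admissible.
Applying Eq.~(\ref{eq:resp}) to $h+rg$ and $h'+rg$, and integrating over
$0\le r\le1$, we obtain
\begin{multline}
\label{eq:resp2}
\big|\ln\av{\ee^{f[g]}}_h-\ln\av{\ee^{f[g]}}_{h'}\big|\\
\le\iint\dd s\,\dd s'\,|g(s)|\,c(|s-s'|)\,|h-h'|(s')\ .
\end{multline}
There are three consequences.

First, shrinking the interval to the point $s$ shows that $\av{f(s)}_h$ is
bounded, and hence so is $\av{f(s)^2}_h$, for $s$ in the interval. Also,
$\av{f(s)}_{k,t}$ has a limit far from both ends, which is Lipschitz in $k$.
Since $\partial_k\Lambda=\int_0^t\dd s\,\av{f(s)}_{k,t}$, the limit is
$\lambda'(k)$, and
\begin{equation}
\label{eq:bulk}
|\av{f(s)}_{k,t}-\lambda'(k)|\le B[\bar c(s)+\bar c(t-s)]\ .
\end{equation}
We shrink $K$ around $\theta$ so that $|\lambda'-u|\le u/4$ on $K$.

Second, let $g$ be a small step function on a fixed window $[0,L]$. By
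Eq.~(\ref{eq:resp2}), $\av{\ee^{f[g]}}_{k,t}$ converges as $t\to\infty$ and
$k\to\theta$. Convergence of Laplace transforms near the origin implies
convergence of distributions and of moments \cite{Curtiss}. Furthermore
\begin{equation}
\label{eq:tight}
|S_s-S_{s'}|^2\le|s-s'|\int_0^L\dd r\,f(r)^2\ ,
\end{equation}
so the laws of the paths on $[0,L]$ are tight. Their limit defines
$\av{\cdot}_*$.

Third, the same argument applies to windows far from both ends. The covariance
of the increments of $S$ over two unit intervals a fixed distance apart
therefore converges. Summing these covariances, with (H1) providing a summable
bound, we find
\begin{equation}
\label{eq:V}
\partial_k^2\Lambda(n,k)/n\to V
\end{equation}
as the integer $n\to\infty$ and $k\to\theta$. Integration in $k$ shows that
$V=\lambda''(\theta)$. We shall also use the fact that, by (H1), the variance
of $f[g]$ in any admissible ensemble is at most $c_1\int g^2\,\dd s$ when $g$
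is supported in its interval.

\subsection{The saddle point}
Fix a small $\epsilon>0$, and consider the rectangle $|k-\theta|\le\epsilon$,
$|ut/x-1|\le1/2$. For large $x$, the function $\partial_t\Lambda$ has opposite
signs on the edges $k=\theta\pm\epsilon$. By Eq.~(\ref{eq:bulk}),
$\partial_k\Lambda-x$ has opposite signs on the other two edges. Two continuous
functions with this property have a common zero (the Poincar\'e--Miranda
theorem), so Eqs.~(\ref{eq:saddle}) have a solution. For any solution with
$\kappa\in K$ we have $x\le BT$. Hence $T\to\infty$ and $\lambda(\kappa)\to0$,
and it follows that $\kappa\to\theta$, $T\sim x/u$ and $I=\theta x+o(x)$.

Uniformly for $T/2\le t\le2T$, we claim that
\begin{align}
\label{eq:flat}
\Lambda(t,\kappa)-\kappa x&=-I+o(1)\,(t-T)^2/T\ ,\\
\label{eq:mean}
\av{S_t}_{\kappa,t}-x&=[u+o(1)]\,(t-T)\ .
\end{align}
Equation~(\ref{eq:flat}) holds because $\partial_t\Lambda(T,\kappa)=0$ and
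$|\partial_t^2\Lambda|\le\kappa^2c(T/2)=o(1/T)$. For Eq.~(\ref{eq:mean}), let
$t_1\le t_2$ be the numbers $t$ and $T$ in increasing order, and compare the
ensembles on $[0,t_1]$ and $[0,t_2]$. By Eq.~(\ref{eq:resp}), their mean
displacements during the first $t_1/2$ units of time differ by at most
$Bt_1c(t_1/2)(t_2-t_1)=o(t_2-t_1)$. By stationarity the same holds for the last
$t_1/2$ units. The longer interval has a remaining middle piece, of length
$t_2-t_1$, where the mean velocity is $u+o(1)$ by Eq.~(\ref{eq:bulk}). This
proves the claim.

Now put $k_t=\kappa-\epsilon(t-T)/T$. We expand $\Lambda(t,k)$ about $k=\kappa$
and use $\partial_k^2\Lambda\le c_1t$. For small $\epsilon$ and large $x$,
there is then a $\beta>0$ such that
\begin{equation}
\label{eq:chernoff}
\Lambda(t,k_t)-k_tx\le-I-\beta(t-T)^2/T\ .
\end{equation}
Below, $\beta$ is reduced when necessary. Equation~(\ref{eq:bulk}) also gives
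$\av{S_j}_{k,t}\ge uj/2-B$ for $0\le j\le t$. With the variance bound, this
implies
\begin{equation}
\label{eq:return}
\av{\ee^{-\epsilon S_j}}_{k,t}\le B\ee^{-\beta j}
\end{equation}
whenever $k$ and $k-\epsilon$ lie in $K$.

The indicator function of a bounded interval lies below an integrable function
whose Fourier transform has compact support. Fourier inversion and (H2) thus
give, for each $Y>0$,
\begin{equation}
\label{eq:conc}
\big\langle[1+f(s)^2]\,\ind(|S_t-x|\le Y)\big\rangle_h\le B_Y/\sqrt t\ .
\end{equation}
Apply this with $h=k_t-\epsilon$ on $[0,j]$ and $h=k_t$ on $(j,t]$. Undoing the
weight with Eqs.~(\ref{eq:chernoff}) and (\ref{eq:return}), we obtain an
estimate in the original ensemble,
\begin{multline}
\label{eq:key}
\big\langle[1+f(s)^2]\,\ee^{-\epsilon S_j}\,\ind(|S_t-x|\le Y)\big\rangle\\
\le B_Y\ee^{-\beta j}\,\Omega(t)\ ,
\end{multline}
for $T/2\le t\le2T$ and $0\le j\le t$. Here
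\begin{equation}
\Omega(t)=T^{-1/2}\exp[-I-\beta(t-T)^2/T]\ .
\end{equation}

\subsection{Departure from the wall}
Choose the unit of time so that $\delta=1$. By stationarity, $S_n-m_{1,n}$ has
the distribution of the height at time $n-1$. Hence $p_n=N(x,n)-N(x,n-1)$ is
the probability of the event
\begin{equation}
\label{eq:event}
m_{0,1}<y\le m_{1,n}\ ,\quad y=S_n-x\ ,
\end{equation}
and $N(x)=\sum_{n\ge1}p_n$.

On this event $y\le S_1$, so $S_{s_0}=y$ for some $s_0\in[0,1]$. On $[0,1]$,
the path $S_s$ either stays within unit distance of $y$, or travels a unit
distance in leaving that range. In both cases
\begin{equation}
W=\int_0^1\dd s\,[1+|f(s)|]\,\ind(|S_n-S_s-x|\le1)\ge1\ .
\end{equation}
Shifting the time origin to $s$, we find
\begin{equation}
\label{eq:pn}
p_n\le\int_{n-1}^n\dd t\,\big\langle[1+|f(0)|]\,\ind(|S_t-x|\le1)\big\rangle\ .
\end{equation}
The integrand is at most $B\exp[\Lambda(t,k)-kx]$ for any $k\in K$. Take
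$k=\theta+\epsilon$ for $t\le T/2+1$, and $k=\theta-\epsilon$ for $t\ge2T-1$.
Because $|\lambda'-u|\le u/4$, these two ranges together contribute at most
$\exp[-(\theta+\epsilon/4)x]$ for large $x$. This is negligible compared with
$\ee^{-I}$. In the remaining range, Eq.~(\ref{eq:key}) with $j=0$ gives
\begin{equation}
\label{eq:dom}
p_n\le B\,\Omega(n)\ .
\end{equation}

We make two truncations of the event (\ref{eq:event}). The first is to require
$|y|\le Y$. Since $|y|=|S_{s_0}|\le\int_0^1|f|\,\dd s$, the probability
discarded is at most $Y^{-1}\av{W\int_0^1|f|\,\dd s}$. We shift time as before
and use $(1+|a|)|a'|\le1+a^2+a'^2$. Equation~(\ref{eq:key}) then bounds this
probability by $B\Omega(n)/Y$.

The second is to replace $m_{1,n}$ by $m_{1,L}$, for a fixed $L>1$. This adds
only paths with $|y|\le Y$ and $m_{L,n}<Y$. On an interval of length at least
one, a function is bounded by the integral of its modulus plus that of its
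derivative, so
\begin{equation}
\label{eq:sob}
\ee^{-\epsilon m_{L,n}}\le\int_L^n\dd j\,[1+\epsilon|f(j)|]\,\ee^{-\epsilon S_j}\ .
\end{equation}
By Eq.~(\ref{eq:key}), the probability added is at most
$B_Y\ee^{-\beta L}\Omega(n)$.

The truncated event has probability
\begin{equation}
\label{eq:trunc}
\tilde p_n=\ee^{\Lambda(n,\kappa)-\kappa x}\av{\ee^{-\kappa y}\chi}_{\kappa,n}\ ,
\end{equation}
where $\chi$ is the indicator of $m_{0,1}<y\le m_{1,L}$ and $|y|\le Y$. We have
shown that
\begin{equation}
\label{eq:err}
|p_n-\tilde p_n|\le(B/Y+B_Y\ee^{-\beta L})\,\Omega(n)\ .
\end{equation}

\subsection{The local limit}
Let $x\to\infty$ with $(n-T)/\sqrt T\to z$. By Eq.~(\ref{eq:flat}), the
prefactor in Eq.~(\ref{eq:trunc}) is $\ee^{-I+o(1)}$. For real $r$,
Eqs.~(\ref{eq:V}) and (\ref{eq:mean}) give
\begin{equation}
\label{eq:clt}
\ln\av{\ee^{ry/\sqrt T}}_{\kappa,n}\to ruz+Vr^2/2\ .
\end{equation}
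Add to the weight $\kappa$ a small step function $g$ supported on $[0,L]$. By
Eq.~(\ref{eq:resp2}), the left-hand side changes by only $O(T^{-1/2})$. In the
ensemble $h=\kappa+g$, the variable $y/\sqrt T$ is therefore asymptotically
normal, with mean $uz$ and variance $V$. Comparing its characteristic function
with (H2) shows that $V>0$.

Let $\varphi$ be an integrable function whose Fourier transform is continuous
and has compact support. Fourier inversion, with (H2) providing dominated
convergence, gives
\begin{equation}
\label{eq:llt}
\sqrt T\av{\varphi(y)}_h\to\rho(z)\int\varphi\,\dd y\ ,\quad
\rho(z)=\frac{\ee^{-u^2z^2/2V}}{\sqrt{2\pi V}}\ .
\end{equation}
Convergence of positive measures on these test functions implies convergence on
all continuous functions of compact support \cite{Breiman}. For the latter,
multiplying by $\av{\ee^{f[g]}}_{\kappa,n}$, we obtain
\begin{equation}
\sqrt T\av{\varphi(y)\ee^{f[g]}}_{\kappa,n}\to
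\rho(z)\av{\ee^{f[g]}}_*\int\varphi\,\dd y\ .
\end{equation}
For $\varphi\ge0$, the left-hand side is the Laplace transform of a finite
measure on paths in $[0,L]$. These measures are tight, by Eqs.~(\ref{eq:tight})
and (\ref{eq:conc}). It follows that $\sqrt T$ times the joint law of $y$ and
the path converges, for $y$ in bounded ranges, to the product of
$\rho(z)\,\dd y$ and the law $\av{\cdot}_*$. The discontinuities of $\chi$ have
measure zero in this product. Hence
\begin{equation}
\sqrt T\,\ee^{I}\tilde p_n\to\rho(z)\Big\langle\int\dd y\,\ee^{-\theta y}\chi\Big\rangle_*\ .
\end{equation}

We now let $L\to\infty$ and then $Y\to\infty$, using Eq.~(\ref{eq:err}). The
average on the right tends to $uA$, with $A$ given by Eq.~(\ref{eq:A}). Thus
\begin{equation}
\sqrt T\,\ee^{I}p_n\to uA\rho(z)\ ,
\end{equation}
and $A$ is finite by Eq.~(\ref{eq:dom}). The same bound allows us to sum over
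$n$ by dominated convergence. Since $\int\rho\,\dd z=1/u$, we obtain
$\ee^IN(x)\to A$. The partial sums give $\ee^IN(x,t)\to A\Phi(uz/\sqrt V)$ for
$t=T+z\sqrt T$. This convergence is uniform in $z$ because $N(x,t)$ is
monotonic in $t$.

The unit of time was arbitrary, so every $\delta$ in Eq.~(\ref{eq:A}) gives the
same $A$. To see that $A>0$, combine Eqs.~(\ref{eq:return}) and (\ref{eq:sob})
with the bound on $\av{f(j)^2}_h$. This gives
$\av{\ee^{-\epsilon m_{\delta,\infty}}}_*\le B\ee^{-\beta\delta}$. For large
$\delta$ we then have $m_{\delta,\infty}>0\ge m_{0,\delta}$ with positive
probability. This completes the proof of
Eqs.~(\ref{eq:main})--(\ref{eq:front}).

\section{Corrections to the exponential law}

We next compare $I(x)$ with $\theta x$. Choose $t^*$ so that
$\av{S_{t^*}}_{\theta,t^*}=x$. By Eq.~(\ref{eq:bulk}), $t^*\sim x/u$. The
function $kx-\Lambda(t,k)$ is concave in $k$. Its maximum lies at $\kappa$ when
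$t=T$, and at $\theta$ when $t=t^*$. The first maximum equals $I$, and the
second is at least $I$ by Eq.~(\ref{eq:chernoff}). Therefore
\begin{equation}
\label{eq:sandwich}
\Lambda(t^*,\theta)\le\theta x-I(x)\le\Lambda(T,\theta)\ .
\end{equation}
By continuity there is a time $\tau$ between $t^*$ and $T$, so that
$\tau\sim x/u$, for which $\theta x-I=\Lambda(\tau,\theta)$.
Equations~(\ref{eq:Lambda}) and (\ref{eq:main}) then give
\begin{equation}
\label{eq:corr}
N(x)\sim A\exp\Big[\alpha x-\alpha^2\!\int_0^\infty\!\dd s\,
\min(s,\tau)\Gamma_\theta(s)\Big]\ .
\end{equation}
If $c(t)=o(t^{-3/2})$, we may put $\tau=x/u$. Indeed, in that case
$\kappa-\theta=o(x^{-1/2})$ by Eq.~(\ref{eq:dt}). Equation~(\ref{eq:bulk}) puts
both $T$ and $t^*$ within $o(x^{1/2})$ of $x/u$, and
$\partial_t\Lambda(t,\theta)=o(x^{-1/2})$ in this range.

We can now decide when the profile is exponential. \emph{Equation~(\ref{eq:exp})
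holds with a positive constant if and only if $\av{\ee^{-\alpha S_t}}$ has a
finite, non-zero limit $Z$. The constant is then $AZ$.}

Sufficiency follows from Eq.~(\ref{eq:sandwich}). For necessity, suppose that
Eq.~(\ref{eq:exp}) holds. By Eq.~(\ref{eq:main}), $\theta x-I$ then has a
finite limit, which is the same for every choice of saddle points. Every large
$t$ occurs as $t^*$ for some $x$. It also occurs as $T$: choose $\kappa$ to
make $\partial_t\Lambda$ vanish, and put $x=\av{S_t}_{\kappa,t}$. The two sides
of Eq.~(\ref{eq:sandwich}) thus bound the upper and lower limits of
$\Lambda(t,\theta)$ by the same number, as required.

In particular, if $t\Gamma_\theta(t)$ is absolutely integrable, then
\begin{equation}
Z=\exp\Big[-\alpha^2\int_0^\infty\dd t\,t\,\Gamma_\theta(t)\Big]\ .
\end{equation}
If $\Gamma_\theta\ge0$, this integrability is also necessary for
Eq.~(\ref{eq:exp}). If instead $\Gamma_\theta(t)\sim\gamma t^{-a}$ with
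$\gamma\ne0$ and $1<a<2$, Eq.~(\ref{eq:corr}) gives
\begin{equation}
\label{eq:stretch}
\ln N(x)-\alpha x\sim-\frac{\alpha^2\gamma}{(a-1)(2-a)}\Big(\frac xu\Big)^{2-a}\ .
\end{equation}
For $a=2$ the right-hand side is replaced by $-\alpha^2\gamma\ln x$.

Translational invariance survives in a weaker form. Let $T'$ be the saddle time
for height $x+y$, with $y$ fixed. Concavity in $k$ and Eq.~(\ref{eq:chernoff})
give $I(x+y)\ge I(x)+k_{T'}y$, and $k_{T'}\to\theta$. Exchanging the two
heights gives the opposite bound, so $N(x+y)/N(x)\to\ee^{\alpha y}$ in all
cases. The local slope of $\ln N$ tends to $\alpha$, but with long memory it
does so too slowly for Eq.~(\ref{eq:exp}) to hold.

\section{Application to specific models}

For Gaussian $f$, weighting does not change the covariance, and (H1) is a
condition on the ordinary correlation function. When $D>0$, (H2) follows from
the Gaussian characteristic function. The factor $f(s)^2$ contributes only a
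quadratic polynomial in $\xi$ with bounded coefficients. We recover the
Gaussian form of the profile \cite{Debicki,Dieker}, with
$\alpha=\alpha_{\rm E}$.

Now add such a Gaussian velocity to an independent, bounded velocity which
satisfies (H1). The two parts remain independent under weighting. Their
covariances add, and the Gaussian factor alone ensures (H2). An arbitrarily
weak thermal component, such as an Ornstein--Uhlenbeck velocity, therefore
makes the second assumption automatic.

It remains to treat the telegraph noise with memory, which has no thermal
component. A weight $h\ge0$ acts on $\eta$ as a magnetic field. The FKG and GHS
inequalities give
\begin{equation}
\label{eq:GHS}
0\le C_h(s,s')\le w^2G(s-s')\ .
\end{equation}
Thus (H1) holds for every $K$, with $c=w^2\bar G$. Equation~(\ref{eq:dt}) gives
$\lambda(k)\le kv+Dk^2$. By the Griffiths inequality, $\eta=+1$ throughout
$[0,t]$ with probability at least $\ee^{-Rt}/2$, so that
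$\lambda(k)\ge k(v+w)-R$. The convex function $\lambda$ therefore has a
positive zero $\theta\ge|v|/D$, and $u>0$.

To verify (H2), we condition outside a set of separated blocks, as in
\cite{DT}, and decouple the blocks with auxiliary links, as in \cite{ES}. Take
the $n$ unit intervals $[ir,ir+1]$ which lie in $[0,t]$, where $r\ge2$, and fix
$\eta$ outside their interiors. The conditional law is proportional to
$\prod_i\pi_i\prod_{i<j}\ee^{U_{ij}}$. Here $\pi_i$ is the law of a telegraph
process with fixed end values, reweighted by a factor which is uniformly
bounded above and below. The interactions obey
$|U_{ij}|\le J_{ij}=J(|i-j|r-1)$. We choose $r$ so large that
$\sum_{j\ne i}2J_{ij}\le1/8$.

Given $\eta$, link each pair of blocks independently, with probability
$1-\ee^{-U_{ij}-J_{ij}}\le2J_{ij}$. The mean number of links is at most $n/16$.
The probability of more than $n/4$ links is therefore at most
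$\exp[(\ee-1)n/16-n/4]\le\ee^{-n/8}$. Otherwise, at least $n/2$ blocks have no
links. For a pair which is not linked, the probability of having no link
cancels the factor $\ee^{U_{ij}}$, up to a constant. Given the links, the
unlinked blocks are thus independent of all the others, with laws $\pi_i$.

Consider the paths in a block which have one flip, or two flips if the end
values agree. They show that the law of $\int\eta\,\dd s$ under $\pi_i$
dominates a fixed multiple of the uniform law on $[-1/2,1/2]$. The
characteristic function of the displacement in that block is therefore at most
$\ee^{-b\xi^2}$ in modulus for $|\xi|\le\xi_0$, with some $b>0$. Hence
\begin{equation}
|\av{\ee^{\ii\xi S_t}}_h|\le\ee^{-n/8}+\ee^{-b\xi^2n/2}\ ,
\end{equation}
which proves (H2). Equations~(\ref{eq:main})--(\ref{eq:front}) thus hold for
every drift $-w<v<0$.

Finally, we estimate the integral in Eq.~(\ref{eq:corr}). The function
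$\min(|s|,\tau)$ is subadditive in $s$. Its integral against the $n$th term of
Eq.~(\ref{eq:Gbar}) is therefore at most
$B(n+1)(J_0/R)^{(n-1)_+}[1+M(\tau)]$. Summing and using Eq.~(\ref{eq:GHS}), we
find
\begin{equation}
\label{eq:upper}
\int_0^\infty\dd s\,\min(s,\tau)\Gamma_\theta(s)\le B[1+M(\tau)]\ .
\end{equation}

For a lower bound, take $t>3$ and raise the field to infinity outside $(-1,1)$
and $(t-1,t+1)$. By the GHS inequality this can only reduce
$\Gamma_\theta(t)$. There remain two ferromagnetic blocks, with laws of the
same type as $\pi_i$. They are coupled by an interaction of size at most
$4J(t-2)$. Let $C_1$ and $C_2$ be the covariances of $\eta$ in the uncoupled
blocks. Expanding to first order in the interaction gives
\begin{multline}
\frac{\Gamma_\theta(t)}{w^2}\ge\iint\dd s\,\dd s'\,C_1(0,s)J(s-s')C_2(s',t)\\
-BJ(t-2)^2\ .
\end{multline}
Both covariances are non-negative. The variance $C_1(0,0)$ is bounded below,
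and $\eta(s)\ne\eta(0)$ has probability at most $B|s|$. Hence
$\int C_1(0,s)\,\dd s$ is bounded below uniformly in $t$, and the same applies
to $C_2$. For some $a_0>0$ we thus have
\begin{equation}
\Gamma_\theta(t)\ge a_0J(t+2)-BJ(t-2)^2\ .
\end{equation}
Because $tJ(t)$ is bounded, $tJ(t)^2$ is integrable. The integral in
Eq.~(\ref{eq:upper}) is therefore at least $a_0M(\tau)-B$.

Since $M$ is increasing and concave, $M(\tau)$ and $M(x)$ agree to within
constant factors, and Eq.~(\ref{eq:telresult}) follows from
Eq.~(\ref{eq:corr}). The two bounds also show that $t\Gamma_\theta(t)$ is
integrable exactly when $tJ(t)$ is. As $\Gamma_\theta\ge0$, this proves the
criterion which we stated for this model.

\section{Conclusions}

We have determined the sedimentation profile of a particle with a stationary
random velocity, up to a factor which tends to one far from the wall. Under
assumptions (H1) and (H2), the profile follows from the finite-height Einstein
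relation (\ref{eq:saddle}) and the amplitude (\ref{eq:A}). The approach to the
steady state is described by the front (\ref{eq:front}).

The covariance between the ends of a rising trajectory controls both the
exponent and its corrections. Its integral replaces $D$ in the Einstein
relation. When it is non-negative, its first moment decides whether the profile
is a pure exponential. The authors of \cite{GPW} noted that the exponential law
can be destroyed by very large velocities. The telegraph model shows that
memory alone is sufficient to modify it, even when the velocity takes only two
values.

For that model we have found the order of the correction, but not its
coefficient. By Eq.~(\ref{eq:stretch}), this would follow from the leading
asymptotic form of $\Gamma_\theta$. Our derivation also assumes that the wall
does not act on the velocity. Walls which reorient the particle remain to be
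treated.

\end{document}
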